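# Sharp local well-posedness and improved global well-posedness for the fifth-order KP-I equation in anisotropic Sobolev spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fifth-order KP-I equation
$$u_t+\partial_x^5u+\partial_x^{-1}\partial_y^2u+\tfrac12\partial_x(u^2)=0$$
in $H^{s_1,s_2}(\mathbb R^2)$, $s_2\ge0$. We show that it is locally well-posed if and only if $s_1\ge-\frac54$. The endpoint is included, and norm inflation occurs below it. We also show that it is globally well-posed for real data when $s_1>-1$. Li, Yan and Zhang had obtained the local range $s_1>-\frac98$ and the global range $s_1>-\frac47$. Our global argument applies a multilinear Kakeya inequality to the mass current of the solution.

## 1. Introduction

We consider the initial value problem
$$u_t+\partial_x^5u+\partial_x^{-1}\partial_y^2u+\tfrac12\partial_x(u^2)=0,\qquad u(0)=u_0\in H^{s_1,s_2}(\mathbb R^2).\tag{1.1}$$
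It is a fifth-order relative of the Kadomtsev–Petviashvili equations, which model long waves that vary slowly in the transverse direction.

For the third-order KP-II equation, Bourgain [2] proved global well-posedness in $L^2$, and Hadac, Herr and Koch [10] reached the critical space. The third-order KP-I equation cannot be solved by iteration [18]. Ionescu, Kenig and Tataru [12] solved it globally in the energy space. For the fifth-order KP-II equation, Isaza, López and Mejía [13] obtained local solutions for $s_1>-\frac54$ and global ones for $s_1>-\frac47$.

For (1.1), Saut and Tzvetkov [20] treated data of finite energy, and Li and Xiao [16] treated data in $L^2$. Guo, Huo and Fang [7] proved local well-posedness in $H^{s,0}$ for $s\ge-\frac34$. The work closest to ours is that of Li, Yan and Zhang [17]. They proved local well-posedness for $s_1>-\frac98$, $s_2\ge0$, and global well-posedness in $H^{s,0}$ for $s>-\frac47$. We know of no later improvement of this global range. Sanwal and Schippa [19] estimated the resonant interactions of KP-I equations by the nonlinear Loomis–Whitney inequality of [15], and we do the same. The later work [14] is discussed in Remark 2.

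We now fix the notation. Put $\langle x\rangle=1+|x|$ and
$$\zeta=(\xi,\mu),\quad p=\frac\mu\xi,\quad \phi(\zeta)=\xi^5+\frac{\mu^2}{\xi},\quad \sigma=\tau+\phi(\zeta),\quad W(t)=e^{-it\phi(D)},\quad \mathcal L=\partial_t+i\phi(D).$$
Thus $\nabla\phi=(5\xi^4-p^2,2p)$. We write $\hat f$ and $\mathscr Fu$ for the spatial and space-time Fourier transforms, and call their supports spectra. Set
$$\|f\|_{H^{s_1,s_2}}=\|\langle\xi\rangle^{s_1}\langle\mu\rangle^{s_2}\hat f\|_2,\qquad \|u\|_{X_b^{s_1,s_2}}=\|\langle\xi\rangle^{s_1}\langle\mu\rangle^{s_2}\langle\sigma\rangle^b\mathscr Fu\|_2,\qquad X_b=X_b^{0,0}.$$
The space of restrictions to a time interval $J$ is $X_b^{s_1,s_2}(J)$. Let $b_+=\frac12+\epsilon$ and $b_-=\frac12-2\epsilon$, with $\epsilon>0$ small. Implicit constants may depend on $\epsilon$, but the $C$ in an exponent $C\epsilon$ does not. For long time intervals we use
$$\|u\|_{Y_T}=T^{-1/2}\|\langle T\sigma\rangle^{b_-}\mathscr Fu\|_2,\qquad \|u\|_{Y(J)}=\|1_Ju\|_{Y_{|J|}}.$$
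The $Y_T$ norm decreases with $T$, and $Y_1=X_{b_-}$.

Let $\beta$ be an even bump function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $K\in2^{\mathbb Z}$, the operator $P_K$ has symbol $\varphi_K(\xi)=\beta(\xi/K)-\beta(2\xi/K)$, and $u_K=P_Ku$. We often write $\chi u$ for $\chi(D)u$. The Galilean maps
$$(\tau,\xi,\mu)\mapsto(\tau+2q\mu-q^2\xi,\ \xi,\ \mu-q\xi)$$
preserve $\xi$, $\sigma$ and the equation, and they translate $p$. Solutions are understood in the sense of Duhamel's formula.

Our results are the following.

**Theorem 1.1** (Local well-posedness). *Let $s_1\ge-\frac54$ and $s_2\ge0$. For every ball in $H^{s_1,s_2}$ there is $T>0$ such that (1.1) has a solution $u\in C([0,T];H^{s_1,s_2})$ for each $u_0$ in the ball, and $u$ depends analytically on $u_0$. If $s_1>-\frac54$, the solution is unique in $X^{s_1,s_2}_{b_+}([0,T])$. If $s_1=-\frac54$, it is unique in $W(t)u_0+X_{b_-}^{-1,s_2}([0,T])$.*

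**Remark 1.** At $s_1=-\frac54$ the sum over modulations diverges logarithmically. We remove the divergence in physical space, by a bisection argument modelled on that of Christ and Kiselev [3].

**Theorem 1.2** (Ill-posedness). *Let $s_1<-\frac54$ and $s_2\ge0$. There are smooth real solutions $u_n$ of (1.1) and times $t_n\downarrow0$ such that*
$$\|u_n(0)\|_{H^{s_1,s_2}}\to0,\qquad\|u_n(t_n)\|_{H^{s_1,s_2}}\to\infty .$$

**Remark 2.** The introduction of the arXiv version of [14] states local well-posedness in $H^{s,0}(\mathbb R^2)$ for $s>1-\frac{3d}4$, when the dispersion is $\partial_x|D_x|^d$ with $d\ge\frac52$. For $d=4$ that equation is (1.1) with time reversed, and the range is $s>-2$. Theorem 1.2 shows that this statement cannot hold for $-2<s<-\frac54$. The obstruction is the explicit lower bound (6.1) for the second iterate.

**Theorem 1.3** (Global well-posedness). *Let $s_1>-1$ and $s_2\ge0$. For real $u_0\in H^{s_1,s_2}$, the solution of Theorem 1.1 extends to all times.*

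**Remark 3.** Following Dodson [6], we combine the $I$-method [4] with long-time estimates for the high frequencies. The main additional ingredient is Lemma 7.1. Over long times the low frequencies need not resemble a free wave, but their mass moves slowly compared with the high frequencies. This suffices for the multiscale argument of Guth [8]. We do not settle global existence for $-\frac54\le s_1\le-1$.

Section 2 collects the tools. Sections 3 and 4 contain the dyadic and the summed bilinear estimates. The three theorems are proved in Sections 5, 6 and 7.

## 2. Preliminaries

**Lemma 2.1.** *Let $\zeta_1+\zeta_2+\zeta_3=0$ and $\xi_1\xi_2\xi_3\ne0$, and put $S=\sum\xi_j^2$. There is $\nu\in\mathbb R$ with*
$$p_1-p_3=\nu\xi_2,\qquad p_2-p_1=\nu\xi_3,\qquad p_3-p_2=\nu\xi_1.$$
*Moreover,*
$$\Omega:=\sum\phi(\zeta_j)=\xi_1\xi_2\xi_3\left(\tfrac52S-\nu^2\right),\tag{2.1}$$
$$\det\big(\nabla\phi(\zeta_1)-\nabla\phi(\zeta_3),\ \nabla\phi(\zeta_2)-\nabla\phi(\zeta_3)\big)=-\nu\xi_1\xi_2\xi_3(25S+2\nu^2).\tag{2.2}$$

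**Proof.** The statements are Galilean invariant, so take $p_3=0$. Then $p_1=\nu\xi_2$ and $p_2=-\nu\xi_1$ for some $\nu$. We find $\Omega=\sum\xi_j^5-\nu^2\xi_1\xi_2\xi_3$, and the determinant equals $-10\nu\sum\xi_j^5-2\nu^3\xi_1\xi_2\xi_3$. Now use $\sum\xi_j^5=\frac52\xi_1\xi_2\xi_3S$. ∎

If also $\sum\tau_j=0$, then $\Omega=\sum\sigma_j$.

**Lemma 2.2.** *For $0<T\le1$,*
$$\Big\|W(t)f+\int_0^tW(t-t')F\,dt'\Big\|_{X^{s_1,s_2}_{b_+}([0,T])}\lesssim\|f\|_{H^{s_1,s_2}}+T^\epsilon\|F\|_{X^{s_1,s_2}_{-b_-}}.\tag{2.3}$$
*For any $J=[t_0,t_0+T]$,*
$$\|u\|_{Y(J)}+\sup_J\|u(t)\|_2\lesssim\|u(t_0)\|_2+\sup_{\|w\|_{Y_T}\le1}\Big|\int_{J\times\mathbb R^2}w\,\mathcal Lu\Big|.\tag{2.4}$$
*If $J$ is divided into intervals $J_i$ of equal length, except for a shorter last one, then*
$$\|u\|_{Y(J)}^2\lesssim\sum_i\|u\|_{Y(J_i)}^2.\tag{2.5}$$

**Proof.** Conjugate by $W(t)$, and in (2.4) and (2.5) dilate time. The claims become standard facts about $H^b(\mathbb R;L^2)$. Integration gains one derivative locally, indicators of intervals are multipliers for $|b|<\frac12$, and functions supported in distinct unit intervals are almost orthogonal. ∎

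**Lemma 2.3.** *For dyadic $K\lesssim M$,*
$$\|W(t)f_K\|_{L^4}\lesssim K^{-1/4}\|f\|_2,\qquad\|W(t)f_K\|_{L^4_tL^\infty_{xy}}\lesssim K^{3/4}\|f\|_2,\tag{2.6}$$
$$\|W(t)f_M\,W(t)g_K\|_{L^2}\lesssim K^{1/2}M^{-1}\|f\|_2\|g\|_2.\tag{2.7}$$
*Consequently,*
$$\|u_K\|_4\lesssim K^{3/8}\|u\|_{X_{b_-}},\qquad \|u\|_4+\||D_x|^{1/4}u\|_4\lesssim\|u\|_{X_{b_+}},\tag{2.8}$$
$$\|uv_K\|_2\lesssim\langle K\rangle^{-1/2}\|u\|_{X_{b_+}}\|v\|_{X_{b_+}}.\tag{2.9}$$

**Proof.** In the kernel of $W(t)P_K$, evaluate the Gaussian integral in $\mu$. Then estimate the $\xi$ integral either trivially or by van der Corput's lemma. This bounds the kernel by $C\min(K^{3/2}|t|^{-1/2},K^{-1}|t|^{-1})$, and the $TT^*$ argument gives (2.6); compare [9].

For $K\sim M$, (2.7) follows from (2.6). Let $K\ll M$. By Cauchy–Schwarz it suffices to show that, for fixed $\lambda$ and $\zeta_2$ with $|\xi_2|\sim M$,
$$\int_{|\xi_3|\sim K}\delta(\Omega-\lambda)\,d\zeta_3\lesssim KM^{-2}.$$
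Since $d\mu_3=|\xi_1\xi_3|\,d\nu$, (2.1) bounds the left side by
$$\frac CM\int_{|\xi_3|\sim K,\ h>0}h^{-1/2}d\xi_3,\qquad h=\tfrac52S-\frac{\lambda}{\xi_1\xi_2\xi_3}.$$
The set where $h\ge S$ contributes $O(KM^{-2})$. If $0<h<S$ somewhere, then $|\lambda|\sim KM^4$, and so $|dh/d\xi_3|\sim M^2/K$ throughout. The remaining set therefore also contributes $O(KM^{-2})$.

Suppose $|\sigma|\le L$ on the spectrum of $u$. Then $\|u_K\|_{L^4L^\infty}\lesssim K^{3/4}L^{1/2}\|u\|_2$ and $\|u\|_{L^4L^2}\lesssim L^{1/4}\|u\|_2$. Hence $\|u_K\|_4\lesssim(KL)^{3/8}\|u\|_2$, which gives the first bound in (2.8). The others follow from this, (2.6) and (2.7) by transference and Littlewood–Paley summation. ∎

**Lemma 2.4** ([15, Theorem 4.1]). *Let $S_1,S_2,S_3\subset\mathbb R^3$ be graphs, over open discs, of functions with bounded $C^2$ norm. Suppose that their unit normals satisfy $|\det(n_1,n_2,n_3)|\ge\theta>0$ at all triples of points. Then, with $C$ absolute,*
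$$\|f_1*f_2\|_{L^2(S_3)}\le C\theta^{-1/2}\|f_1\|_{L^2(S_1)}\|f_2\|_{L^2(S_2)}.$$

The next lemma is Guth's argument [8], written for vector fields in place of tubes. Planar inequalities of this kind appear in [5].

**Lemma 2.5.** *Let $\delta^{-1}\ge10$ be an integer with $C_0\delta\le\frac12$. For $j=1,2,3$, let $0\le\rho_j\in L^1(\mathbb R^3)$, let $\mathbf J_j$ be a $C^1$ vector field, and let $\mathfrak m_j$ be a finite measure. Assume*
$$|\mathbf J_j-\rho_je_j|\le C_0\delta\rho_j,\qquad|\operatorname{div}\mathbf J_j|\,dZ\le\mathfrak m_j .$$
*For a cube $B$ of side $l$ put $\mathcal M_j(B)=l^{-1}\int_{3B}\rho_j+\mathfrak m_j(3B)$. Let $Q_n$ be the unit cube centred at $n$. Then, for every $k\in\mathbb N$ and with $C=C(C_0)$,*
$$\sum_{n\in\mathbb Z^3}\prod_j\mathcal M_j(Q_n)^{1/2}\le C^{k+1}\prod_j\big(\delta^k\|\rho_j\|_1+\mathfrak m_j(\mathbb R^3)\big)^{1/2}.$$

**Proof.** Divide $B$ into cubes $B'$ of side $\delta l$. Let $\mathcal C_j(B')$ be the column in $3B$ that is parallel to $e_j$ and has the cross-section of $5B'$.

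Test $\operatorname{div}\mathbf J_j$ against a product $a(Z_j)\gamma$. Here $a$ rises linearly from $0$ to $1$ across $3B'$ and returns to $0$ over the next length $l/2$. The function $\gamma$ is a cutoff in the other two variables, equal to $1$ on $3B'$ and supported in $5B'$. The transverse part of $\mathbf J_j$ is $O(\delta\rho_j)$, and $|\nabla\gamma|\lesssim(\delta l)^{-1}$. We obtain
$$\mathcal M_j(B')\lesssim l^{-1}\int_{\mathcal C_j(B')}\rho_j+\mathfrak m_j(\mathcal C_j(B')).$$
The right side depends only on the column, and its sum over columns is $O(\mathcal M_j(B))$. The discrete Loomis–Whitney inequality gives
$$\sum_{B'}\prod_j\mathcal M_j(B')^{1/2}\le C\prod_j\mathcal M_j(B)^{1/2}.$$
Iterate $k$ times, and sum over a grid of cubes of side $\delta^{-k}$. ∎

## 3. $L^2$-bilinear estimates

In this section three functions interact, with $|\xi_1|\sim|\xi_2|\sim M$ and $|\xi_3|\sim K\lesssim M$ on their spectra. Put $\theta=K/M$, and let $\Lambda(u_1,u_2,u_3)$ be the integral of $\prod|\mathscr Fu_j|$ over $\sum(\tau_j,\zeta_j)=0$.

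The following decomposition will be used three times. Normalize $M=1$ by the scaling $(\tau,\xi,\mu)\to(M^{-5}\tau,M^{-1}\xi,M^{-3}\mu)$, and let $r>0$ be small. For $q\in\mathbb Z$, cut the set $\{|\xi|\sim1,\ q\le p<q+1\}$ by a grid of mesh $r\theta$ in the coordinates $(\xi,\mu-q\xi)$. Call the pieces *caps*.

A pair of caps $(c_1,c_2)$ is *resonant* if there are $\zeta_j^0\in c_j$ such that, with $\zeta_3^0=-\zeta_1^0-\zeta_2^0$, we have $|\xi_3^0|\sim\theta$ and $|\Omega|\le c\theta$. Here $c$ is a small constant, so $|\nu|\sim1$ by (2.1). In particular, each cap belongs to $O(r^{-2})$ resonant pairs.

Given a resonant pair, apply a Galilean map to make $p_3^0=0$, and put $\mathbf v_j=\nabla\phi(\zeta_j^0)$. Lemma 2.1 gives
$$\begin{gathered}|p_1^0|\sim|p_2^0|\sim1,\qquad|p_1^0-p_2^0|\sim|\mathbf v_1-\mathbf v_2|\sim\theta,\qquad|\mathbf v_3|\lesssim\theta^4,\\ |\det(\mathbf v_1-\mathbf v_3,\mathbf v_2-\mathbf v_1)|\sim\theta.\end{gathered}\tag{3.1}$$
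The sets $c_1$, $c_2$ and $-(c_1+c_2)$ lie in discs $D_j$ of radius $Cr\theta$ about $\zeta_j^0$. On the doubled discs,
$$|\nabla\phi-\mathbf v_j|\lesssim r\theta\quad(j=1,2),\qquad|\nabla\phi-\mathbf v_3|\lesssim r.\tag{3.2}$$
In this section $r$ is a small constant. The resonant case of the next lemma is due to Sanwal and Schippa [19].

**Lemma 3.1.** *If $|\sigma|\le L_j$ on the spectrum of $u_j$, then*
$$\Lambda(u_1,u_2,u_3)\lesssim\min\Big\{\frac1{K^{1/2}M^{5/2}},\ \frac{K^{1/2}}{M\max(L_1,L_2)^{1/2}},\ \frac1{(ML_3)^{1/2}}\Big\}\prod_jL_j^{1/2}\|u_j\|_2 .$$

**Proof.** The last two bounds follow from (2.7) and (2.6). They imply the first when $\max L_j\ge cKM^4/3$.

Otherwise, scale to $M=1$. Only resonant pairs contribute. By (3.1) and (3.2), the surfaces $\sigma=\sigma_j$ over the discs $D_j$ have bounded slopes and transversality $\sim\theta$. Apply Lemma 2.4, and then use Cauchy–Schwarz in the $\sigma_j$ and in the caps. ∎

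**Lemma 3.2.** *Let $M\gtrsim1$, $T\gtrsim1$ and $\ell=(TM(1+K^{-1}))^{C\epsilon}$. Then*
$$\Lambda(u_1,u_2,u_3)\lesssim\ell\,\min\{K^{-1/2}M^{-5/2},\,(TK)^{1/2}M^{-1}\}\prod_j\|u_j\|_{Y_T}.$$
*If $|\sigma|\gtrsim KM^4$ on the spectrum of $u_1$ or of $u_2$, the minimum may be replaced by $M^{-3}$.*

**Proof.** Split $u_j$ into dyadic pieces with $|\sigma|+T^{-1}\sim L_j$. Each piece satisfies $L_j^{1/2}\|u_{j,L_j}\|_2\lesssim(TL_j)^{2\epsilon}\|u_j\|_{Y_T}$.

Let $A$ be the asserted constant without the factor $\ell$, and let $L=\max L_j$. The minimum in Lemma 3.1 is at most a constant times
$$\min(A,L^{-1/2})\le A^{1-14\epsilon}T^{7\epsilon}(TL)^{-7\epsilon}.$$
The sum over the $L_j$ therefore converges and gives the claim. ∎

The endpoint requires a bound with a sharp time cutoff and no loss.

**Lemma 3.3.** *Uniformly in $t_0>0$,*
$$\Big|\int_0^{t_0}\!\!\int_{\mathbb R^2}\prod_{j=1}^3W(t)f_j\Big|\lesssim K^{-1/2}M^{-5/2}\prod_j\|f_j\|_2.$$

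**Proof.** Scale to $M=1$. Applying Lemma 3.1 to the functions with Fourier transforms $|\hat f_j|1_{|\sigma|\le3L}$ gives
$$\int_{\sum\zeta_j=0,\ |\Omega|\le L}\prod|\hat f_j|\lesssim\min(\theta^{-1/2}L,\ L^{1/2})\prod\|f_j\|_2.\tag{3.3}$$
Since $|\int_0^{t_0}e^{-it\Omega}dt|\le2/|\Omega|$, the second bound in (3.3) handles all nonresonant pairs together.

It remains to treat one resonant pair. Let $\chi_j$ be a bump equal to $1$ on $D_j$ and supported in $2D_j$. For arbitrary $f_j\in L^2$, put $u_j=W(t)\chi_jf_j$. By a smooth splitting of $[0,t_0]$ and a time translation, it suffices to bound the forms
$$\mathcal T_\pm(f_1,f_2,f_3)=\int_{\pm t>0}\gamma(t/t_0)\,u_1u_2u_3,$$
where $\gamma\in C_c^\infty$ is fixed. By the first bound in (3.3), $\mathcal T_++\mathcal T_-$ has norm $O(\theta^{-1/2})$.

*Separated data.* Suppose that $f_i$ is supported in $y\le y_0$, that $f_j$ is supported in $y\ge y_0$, and that $g:=p_j^0-p_i^0>0$. Let
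$$\mathcal R=\{t>0,\ y>y_0+(p_i^0+p_j^0)t\}.$$
For fixed $\xi$, the kernel of $W(t)\chi_i$ in $y$ is a multiple of $\int e^{i(y\mu-t\mu^2/\xi)}\chi_i\,d\mu$. Take $y=(p_i^0+p_j^0)t+d$ with $d,t>0$. By (3.1) and (3.2), the phase has derivative at least $d+gt/2$ and second derivative $O(gt/\theta)$. Three integrations by parts bound the kernel by $C\theta\langle\theta(d+gt)\rangle^{-3}$. Young's inequality then gives
$$\|u_i\|_{L^2(\mathcal R)}\lesssim(g\theta)^{-1/2}\|f_i\|_2.$$
The same bound holds for $u_j$ on $\{t>0\}\setminus\mathcal R$.

Let $k$ be the third index. By (2.7), the products $u_iu_k$ and $u_ju_k$ are bounded in $L^2$ with constant $Cg^{1/2}$, because $g\sim\theta$ if $k=3$ and $g\sim1$ otherwise. Hence $|\mathcal T_+|\lesssim\theta^{-1/2}\prod\|f_l\|_2$.

If instead $p_j^0<p_i^0$, the same argument bounds $\mathcal T_-$. Since the sum of the two forms is bounded, both are bounded whenever two of the data lie on opposite sides of a line $y=y_0$.

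*Bisection.* Let $A$ be the norm of $\mathcal T_+$, which is finite by Bernstein's inequality. Given $\|f_j\|_2=1$, choose $y_0$ with $\sum_j\|1_{y<y_0}f_j\|_2^2=\frac32$, and split each $f_j$ there. The six mixed terms are $O(\theta^{-1/2})$. Each of the other two is at most $2^{-3/2}A$, by the arithmetic-geometric mean inequality. Thus $A\le2^{-1/2}A+C\theta^{-1/2}$, and so $A\lesssim\theta^{-1/2}$. ∎

## 4. Bilinear estimates

In each interaction below, $M$ and $K$ are the sizes of the largest and the smallest $|\xi_j|$.

**Lemma 4.1.** *Let $s_2\ge0$, and let $a_0,a_1,a_2\in[-\frac32,0]$ satisfy*
$$a_0<\min(a_1,a_2)+\tfrac12,\qquad a_0<a_1+a_2+2,\qquad a_1+a_2>-\tfrac52.$$
*Then, for $\epsilon$ small,*
$$\|\partial_x(uv)\|_{X^{a_0,s_2}_{-b_-}}\lesssim\|u\|_{X^{a_1,s_2}_{b_-}}\|v\|_{X^{a_2,s_2}_{b_-}}.\tag{4.1}$$
*The estimate also holds for $a_0=a_1=a_2>0$.*

**Proof.** We only use the moduli of the Fourier transforms. Since $\langle x+x'\rangle\le\langle x\rangle\langle x'\rangle$, we may take $s_2=0$, and the last assertion follows from the case $a_j=0$. Interactions with $M\lesssim1$ are covered by (2.8). For the others we use duality and Lemma 3.2 with $T=1$.

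(I) If the output frequency has size $M$, the dyadic constant is at most
$$\ell\,M^{a_0-\min(a_1,a_2)}\langle K\rangle^{3/2}\min(K^{-1/2}M^{-3/2},K^{1/2}).$$
Its sum over $K$ is $O(M^{a_0-\min(a_1,a_2)-1/2+C\epsilon})$. This is summable in $M$ by the first condition.

(II) If the output frequency has size $K\ll M$, the constant is
$$\ell\,\langle K\rangle^{a_0}K^{1/2}M^{-5/2-a_1-a_2}.$$
This is summable by the other two conditions. ∎

Define
$$\mathcal B(f,g)(t)=\int_0^tW(t-t')\partial_x\big(W(t')f\,W(t')g\big)\,dt'.$$

**Lemma 4.2.** *For $s_2\ge0$, $\mathcal B$ extends to a bounded bilinear map*
$$H^{-5/4,s_2}\times H^{-5/4,s_2}\to C([0,1];H^{-1,s_2})\cap X_{b_-}^{-1,s_2}([0,1]).$$

**Proof.** The Leibniz rule in $y$ and bilinear interpolation reduce the claim to $s_2=0$. The preceding proof, together with (2.3), covers every interaction except those of type (II).

Let $z$ be the contribution of type (II). By Lemma 3.3,
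$$\sup_t\|z(t)\|_{H^{-1,0}}\lesssim\sum_K\frac{K^{1/2}}{\langle K\rangle}\sum_{M\sim M'\gtrsim1}M^{-5/2}\|f_M\|_2\|g_{M'}\|_2\lesssim\|f\|_{H^{-5/4,0}}\|g\|_{H^{-5/4,0}}.$$
Continuity in time follows by density.

Lemma 3.1 sums without loss when all modulation exponents exceed $\frac12$. Hence the same expression bounds $\|\beta(t)\mathcal Lz\|_{X^{-1,0}_{-b_+}}$. We therefore control $\beta z$ in $X_0^{-1,0}$ and $\mathcal L(\beta z)$ in $X^{-1,0}_{-b_+}$. This controls $\beta z$ in $X^{-1,0}_{1-b_+}\subset X^{-1,0}_{b_-}$. ∎

For $-1<s<-\frac12$ and large dyadic $N$, put
$$m(\xi)=\min\{1,(|\xi|/N)^s\},\qquad I=m(D_x),\qquad E(u,v)=\tfrac12\partial_x\big(Iu\,Iv-I(uv)\big).$$
The next lemma is a version of [17, Lemma 4.2].

**Lemma 4.3.** *We have $\|E(u,v)\|_{X_{-b_-}}\lesssim N^{-2+C\epsilon}\|Iu\|_{X_{b_-}}\|Iv\|_{X_{b_-}}$.*

**Proof.** As an operator on $(Iu,Iv)$, $E$ has a symbol that vanishes unless $M\gtrsim N$ and is bounded by
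$$CKm(K)m(M)^{-2}.\tag{4.2}$$
This is immediate when the output has size $K$. When an input has size $K\le N$, it follows from $|m'|\le m/|\xi|$. When an input has size $K\ge N$, the symbol is $O(M/m(K))$, and we use $Mm(M)^2\lesssim Km(K)^2$.

Now apply Lemma 3.2, and sum using $K^{1/2}m(K)\le\min(K,N)^{1/2}$ and $m(M)^{-1}\lesssim M/N$. ∎

## 5. Proof of Theorem 1.1

Let $s_1>-\frac54$. By (2.3) and Lemma 4.1 with $a_j=s_1$, the Duhamel map is a contraction on a ball of $X^{s_1,s_2}_{b_+}([0,T])$ when $T^\epsilon(1+\|u_0\|_{H^{s_1,s_2}})$ is small.

Now let $s_1=-\frac54$ and $A=1+\|u_0\|_{H^{-5/4,s_2}}$. The equation for $v=u-W(t)u_0$ is
$$v=-\tfrac12\mathcal B(u_0,u_0)-\tfrac12\int_0^tW(t-t')\partial_x\big(v\,(2W(t')u_0+v)\big)\,dt'.$$
Use Lemma 4.2 for the first term, and Lemma 4.1 with $(a_0,a_1,a_2)=(-1,-1,-\frac54)$ for the second. If $T^\epsilon A^2$ is small, the right side is a contraction on the ball of radius $CA^2$ in $X_{b_-}^{-1,s_2}([0,T])$. The integral term lies in $X_{b_+}^{-1,s_2}([0,T])$. So $v$ is continuous in time, and
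$$\big\|u-W(t)u_0+\tfrac12\mathcal B(u_0,u_0)\big\|_{C([0,T];H^{-1,s_2})}\lesssim T^\epsilon A^4.\tag{5.1}$$

In both cases the contraction is a polynomial in the data and the unknown, so the fixed point depends analytically on $u_0$. Uniqueness follows by applying (4.1) to the difference of two solutions on successive short intervals. This proves Theorem 1.1. ∎

We shall also use persistence of regularity. In (4.1), an extra weight $\langle\mu\rangle^k$ or $\langle\xi\rangle^k$ with $k\ge0$ can be placed on one factor at a time. We do this first in $\mu$ and then in $\xi$. It follows that an $H^{s_1,s_2}$ solution continues as long as its $H^{s,0}$ norm stays bounded, for any $s\in(-\frac54,s_1]$. We call data *smooth* if they lie in every $H^{k,k}$. By conservation of the $L^2$ norm, smooth real data give smooth global solutions.

## 6. Proof of Theorem 1.2

As in Bejenaru and Tao [1], we show that the second iterate dominates. For large $N$ put
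$$\mu_*=(N+1)\sqrt{5(N^2+N+1)},\qquad\zeta_1=(-N,0),\qquad\zeta_2=(N+1,\mu_*),\qquad\zeta_0=\zeta_1+\zeta_2=(1,\mu_*).$$
These frequencies are resonant:
$$\phi(\zeta_1)+\phi(\zeta_2)-\phi(\zeta_0)=5N(N+1)(N^2+N+1)-\frac{N\mu_*^2}{N+1}=0.$$
The vectors $d_j=\nabla\phi(\zeta_j)-\nabla\phi(\zeta_0)$, $j=1,2$, have components $(O(N^4),O(N^2))$. By (2.2), $|\det(d_1,d_2)|\sim N^5$. Hence the parallelogram
$$\Pi=\{h:\ |d_1\cdot h|\le N/4,\ |d_2\cdot h|\le N/4\}$$
has area $|\Pi|\sim N^{-3}$, and its points satisfy $|h_\xi|\lesssim N^{-2}$ and $|h_\mu|\lesssim1$.

The Hessian form of $\phi$ is $20\xi^3h_\xi^2+2(h_\mu-ph_\xi)^2/\xi$. For $h\in2\Pi$ it is $O(1)$ on each set $\zeta_j+2\Pi$. So, for $h_1,h_2\in\Pi$,
$$|\phi(\zeta_1+h_1)+\phi(\zeta_2+h_2)-\phi(\zeta_0+h_1+h_2)|\le|d_1\cdot h_1+d_2\cdot h_2|+C\le N.$$

Choose $0<\alpha<\min(\epsilon/4,-\frac54-s_1)$, and define smooth real data by
$$\hat f_j=|\Pi|^{-1/2}(1_{\zeta_j+\Pi}+1_{-\zeta_j+\Pi}),\qquad u_0=N^{5/4+\alpha}(f_1+N^{-2s_2}f_2).$$
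Then $\|u_0\|_{H^{s_1,s_2}}\sim N^{s_1+5/4+\alpha}\to0$, while $\|u_0\|_{H^{-5/4,s_2}}\sim N^\alpha$.

Take $T=1/N$. On $\zeta_0+\Pi$, only the interaction of $\zeta_1+\Pi$ with $\zeta_2+\Pi$ contributes to $\mathcal B(u_0,u_0)$. The oscillating factor in the time integral has real part at least $\cos1$ on $[0,T]$. Also $|\Pi\cap(h-\Pi)|\ge|\Pi|/4$ for $h\in\Pi$. Hence
$$|\widehat{\mathcal B(u_0,u_0)}(T,\zeta)|\gtrsim TN^{5/2+2\alpha-2s_2},\qquad\zeta\in\zeta_0+\Pi.$$
On this set $\xi\sim1$ and $\mu\sim N^2$. Therefore
$$\|\mathcal B(u_0,u_0)(T)\|_{H^{s_1,s_2}}\gtrsim T|\Pi|^{1/2}N^{5/2+2\alpha}\sim N^{2\alpha}.\tag{6.1}$$
Since $T^\epsilon N^{2\alpha}\to0$, (5.1) applies, and the remainder there is $O(N^{4\alpha-\epsilon})=o(1)$. Thus $\|u(T)\|_{H^{s_1,s_2}}\gtrsim N^{2\alpha}$. Letting $N\to\infty$ proves Theorem 1.2. ∎

## 7. Proof of Theorem 1.3

Fix $-1<s<-\frac12$, and write $A\lessapprox B$ for $A\lesssim N^{C\epsilon}B$. Let $u$ be a smooth real solution, and put $U=Iu$ and $E=E(u,u)$. Then
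$$\mathcal LU=-\tfrac12\partial_x(U^2)+E.\tag{7.1}$$
In Lemmas 7.1–7.3 we assume that $N$ is large, that $T_*\le N^5$ is an integer, and that
$$\sup_{[0,T_*]}\|U(t)\|_2\le\eta,\qquad\|u(0)\|_{H^{s,0}}\le N^{-1/2}.\tag{7.2}$$
Here $\eta$ is small, and implicit constants do not depend on $\eta$, $N$ or $T_*$. The letter $J$ denotes a subinterval of $[0,T_*]$ with integer endpoints and length $T\le N^4$.

By Lemmas 4.1 and 4.3, the contraction argument applies to (7.1) uniformly in $N$. For each integer $k\in[0,T_*]$ it gives a function $U^{(k)}$ that equals $U$ on $[k-3,k+3]$ and satisfies $\|U^{(k)}\|_{X_{b_+}}\lesssim\|U(k)\|_2$.

Let $\psi_k=\psi(\cdot-k)$ be a smooth partition of unity with $\operatorname{supp}\psi\subset(-1,1)$, and put $\Psi=\sum_{k\in J}\psi_k$. Then $\Psi=1$ on $J$, and
$$\|\Psi U\|_{X_{b_+}}+\|\Psi U^2\|_2\lesssim T^{1/2},\qquad\|\Psi'U\|_2\lesssim1,\qquad\|\Psi E\|_{X_{-b_-}}\lessapprox T^{1/2}N^{-2}.\tag{7.3}$$

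Put $A_K(J)=\|U_K\|_{Y(J)}$. Given $M\ge1$, put $R=\min(M,N)$. For $K\lesssim M$, let $B_K=B_K(M,J)$ be the best constant in
$$\Big|\int_{J\times\mathbb R^2}m(K)u_K\,vw\Big|\le B_KK^{-1/2}M^{-5/2}\|v\|_{Y_T}\|w\|_{Y_T},$$
where $|\xi|\sim M$ on the spectra of $v$ and $w$. Note that $m(K)u_K=U_K$ for $K\le N/2$. Lemma 3.2 gives
$$B_K\lesssim\ell\,A_K(J)\min\{1,K(TM^3)^{1/2}\}.\tag{7.4}$$
For $K\sim1$ we only know that $A_K(J)^2\lesssim T$. The next lemma gains a factor of $R$ over this bound.

**Lemma 7.1.** *If $N^{9/10}\le M\le N^2$ and $R^{-3/4}\le K\le R^{1/2}$, then*
$$B_K^2\lessapprox\langle K\rangle(1+TR^{-2})+KM^{-1}A_K(J)^2 .$$

**Proof.** We may replace $1_JU_K$ by $\Psi U_K$, because the difference is $O(1)$ in $Y_T$. Let $\delta^{-1}=\lceil\log N\rceil$, and decompose $v$ and $w$ into the caps of Section 3 with $r=\delta^3$.

*Step 1. Nonresonant pairs.* For these pairs one of the three factors has $|\sigma|\gtrsim KM^4$. If it is $v$ or $w$, the last part of Lemma 3.2 contributes $\lessapprox KM^{-1}(1+A_K(J)^2)$ to $B_K^2$. Otherwise it is $\Psi U_K$. By (7.1) and (7.3), the part of $\Psi U_K$ with $|\sigma|\gtrsim KM^4$ has $Y_1$ norm
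$$\lessapprox1+T^{1/2}(K^{1/2}M^{-2}+N^{-2}),$$
so Lemma 3.2 again suffices.

By Cauchy–Schwarz it remains to treat a single resonant pair, with $\|v\|_{Y_T}=\|w\|_{Y_T}=1$. A Galilean map makes $p_3^0=0$ and preserves (7.1) and (7.3). Put $M_*=\delta M$ and
$$\chi=\beta(\xi/M_*)\,\beta(p/M_*^2)\,(1-\beta(M^3\xi)),\qquad\chi_0=\varphi_K(\xi)\,\beta(4p/M_*^2),$$
$$\tilde\chi=\beta(\xi/2M_*)\,\beta(p/2M_*^2)\,(1-\beta(2M^3\xi)).$$
Then $\chi\chi_0=\chi_0$ and $\tilde\chi\chi=\chi$. Set $V=\chi\Psi U$ and $G=\chi_0V$. Since $|p|\lesssim rM^2$ on $c_1+c_2$, the integral to be estimated is $\int Gvw$.

*Step 2. Localization.* With $\mathbf v_j$ as in (3.1), define a linear map $Z=Z(t,x,y)$ by
$$(t,M^{-4}x,M^{-2}y)=\theta^{-1}Z_1(1,\mathbf v_1)+\theta^{-1}Z_2(1,\mathbf v_2)+Z_3(1,0,0).$$
By (3.1), the vectors $\mathbf v_1$ and $\theta^{-1}(\mathbf v_2-\mathbf v_1)$ are bounded and have determinant of size $1$. Hence
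$$|Z|\lesssim|t|+M^{-4}|x|+M^{-2}|y|.\tag{7.5}$$

Take a Schwartz function $\kappa\ge0$ on $\mathbb R^3$ with spectrum in the unit ball and $\int\kappa^3=1$. Put $\kappa_n=\kappa(Z-n)$. By Poisson summation, $\sum_{n\in\mathbb Z^3}\kappa_n^3=1$. On the spectrum of $\kappa_n$,
$$|\tau|+M^4|\xi|+M^2|\mu|\lesssim1,\qquad|\tau+(M^4\xi,M^2\mu)\cdot\mathbf v_j|\lesssim\theta\quad(j=1,2).\tag{7.6}$$
By (3.2), multiplication by a function with such a spectrum shifts $\sigma$ by $O(\theta)$ on the two caps. On $\operatorname{supp}\tilde\chi$ it shifts $\sigma$ by $O(1)$. Splitting $\sigma$ into intervals of these lengths, we get
$$\sum_n\|\kappa_nf\|_{Y_{1/\theta}}^2\lesssim\|f\|^2_{Y_{1/\theta}},\qquad\sum_n\|\kappa_nF\|_{X_b}^2\lesssim\|F\|_{X_b}^2,\tag{7.7}$$
for $f$ with spectrum in either cap and $F$ with spectrum in $\operatorname{supp}\tilde\chi$. By Lemma 3.2,
$$\Big|\int Gvw\Big|\lessapprox K^{-1/2}M^{-5/2}\sum_n\|\kappa_nv\|_{Y_{1/\theta}}\|\kappa_nw\|_{Y_{1/\theta}}\|\kappa_nG\|_{Y_1}.\tag{7.8}$$

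Let $\varpi=\langle\cdot\rangle^{-10}*\kappa^2$. This weight is comparable to $\langle\cdot\rangle^{-10}$ and has bounded spectrum. Define
$$\rho[f](Z')=\int\varpi(Z'-Z)|f|^2\,dt\,dx\,dy.$$
Suppose that $a(\zeta)$ is a bump of height $h$ adapted to a rectangle with sides $l_1\ge M^{-4}$ and $l_2\ge M^{-2}$. Put $\omega=(l_1M^4)^{-1}+(l_2M^2)^{-1}$. Writing $a(D)$ as a convolution and using (7.5), we obtain
$$\begin{gathered}\rho[a(D)f]\lesssim h^2\rho[f],\qquad\|[a(D),\kappa_n]f\|_2\lesssim h\omega\,\rho[f](n)^{1/2},\\ \|[a(D),\Theta]f\|_2\lesssim h\omega\|\Theta\|_\infty\|f\|_2 .\end{gathered}\tag{7.9}$$
Here $\Theta$ is any bounded function whose spectrum satisfies (7.6). The symbols $\chi$ and $\tilde\chi$ are sums of $O(\log N)$ such bumps, with $(l_1,l_2)=(K',K'M_*^2)$ and $K'$ dyadic.

*Step 3. Mass currents.* Densities and fluxes of frequency-localized mass are also the basis of [11]. For a function $f$, let $g=\partial_x^{-1}\partial_yf$ and
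$$\mathbf j_f=\Big(|f|^2,\ \ 2\operatorname{Re}(\bar f\partial_x^4f-\partial_x\bar f\,\partial_x^3f)+|\partial_x^2f|^2-|g|^2,\ \ 2\operatorname{Re}(\bar fg)\Big).$$
Then $\operatorname{div}_{t,x,y}\mathbf j_f=2\operatorname{Re}(\bar f\mathcal Lf)$. For a plane wave, $\mathbf j_f=|f|^2(1,\nabla\phi)$. We apply the linear map $Z$ to this vector and average:
$$\mathbf J[f](Z')=\int\varpi(Z'-Z)\,Z(\mathbf j_f),\qquad\operatorname{div}\mathbf J[f](Z')=2\operatorname{Re}\int\varpi(Z'-Z)\,\bar f\mathcal Lf.$$

On the cap $c_j$, the symbols $\xi^k$ ($k\le4$) and $p$ differ from their central values by bumps of heights $O(r\theta M^k)$ and $O(r\theta M^2)$. So (7.5) and (7.9) give
$$\mathbf J[f]=\theta\rho[f]\,(e_j+O(r))\qquad\text{if $f$ has spectrum in $c_j$}.$$
For $V$, (7.9) bounds $\partial_x^k$ ($1\le k\le4$) by $CM_*^k$ and $\partial_x^{-1}\partial_y$ by $CM_*^2\log N$ in the weighted norms. Hence
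$$\mathbf J[V]=\rho[V]\,(e_3+O(\delta)).$$

Decompose $v=v^\sharp+\sum_Lv^L$ according to the size of $\sigma$, with dyadic $T^{-1}\le L\le\theta$. Here $|\sigma|\le L$ on the spectrum of $v^L$, and
$$L\|v^L\|_2^2\lessapprox1,\qquad\|v^\sharp\|_{Y_{1/\theta}}\lessapprox1.$$
If there is no such $L$, take $v^\sharp=v$. Put $\rho_1=\theta\sum_L\rho[v^L]$ and $\mathbf J_1=\sum_L\mathbf J[v^L]$. Let $\mathfrak m_1$ be $|\operatorname{div}\mathbf J_1|\,dZ$ plus a point mass $\|\kappa_nv^\sharp\|^2_{Y_{1/\theta}}$ at each $n$.

We have $\|\operatorname{div}\mathbf J[v^L]\|_1\lesssim L\|v^L\|_2^2$, and $\rho_1$ varies by a bounded factor on unit cubes. Together with (7.7) this gives, in the notation of Lemma 2.5,
$$\|\kappa_nv\|^2_{Y_{1/\theta}}\lessapprox\mathcal M_1(Q_n),\qquad\mathfrak m_1(\mathbb R^3)\lessapprox1.\tag{7.10}$$
The same construction for $w$ defines $\rho_2$, $\mathbf J_2$ and $\mathfrak m_2$.

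*Step 4. The source of the slow current.* We claim that
$$\|\operatorname{div}\mathbf J[V]\|_1\lessapprox1+TR^{-2}.\tag{7.11}$$
By duality we must bound $\int\Theta V\mathcal LV$, where $\|\Theta\|_\infty\lesssim1$ and the spectrum of $\Theta$ satisfies (7.6). As in (7.7), multiplication by $\Theta$ is bounded in $X_b$ on functions with spectrum in $\operatorname{supp}\tilde\chi$. We have
$$\mathcal LV=\chi\big(\Psi'U+\Psi E-\tfrac12\Psi\partial_x(U^2)\big).$$
The first term is supported in two unit time intervals and contributes $O(1)$. The second contributes $\lessapprox TN^{-2}$, by (7.3). The third gives $O(T)$ integrals
$$\int f^2\,\partial_x\chi(\Theta_k\chi f),\qquad f=U^{(k)},\quad\Theta_k=\Theta\Psi\psi_k .$$
We show that each of them is $\lessapprox M^{-2}$.

Put $\mathcal A=\partial_x\chi^2$, $f'=\tilde\chi f$ and $f''=f-f'$, so that $\mathcal Af''=0$. Let
$$\Gamma(f_1,f_2,f_3)=\int(\mathcal Af_1)f_2f_3+f_1(\mathcal Af_2)f_3+f_1f_2\,\mathcal Af_3 .$$
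By (7.9), the commutators of $\Theta_k$ with $\partial_x\chi$ and with $\mathcal A$ have $L^2$ norm $\lessapprox M^{-4}$. By (2.8), up to errors of this size our integral equals $\int\Theta_kf^2\mathcal Af$. Up to the same errors, this equals
$$\tfrac13\Gamma(\Theta_kf',f',f')+\Gamma(\Theta_kf',f',f'')+\Gamma(\Theta_kf',f'',f'').$$
All the arguments here are $O(1)$ in $X_{b_+}$.

The symbol of $\Gamma$ is $i\sum\xi_j\chi(\zeta_j)^2$. Order the frequencies so that $|\xi_3|\le|\xi_2|\le|\xi_1|$, and put $a_j=\beta(\xi_j/M_*)^2\beta(p_j/M_*^2)^2$. Then
$$\sum\xi_j\chi(\zeta_j)^2=\xi_3(a_3-a_1)+\xi_2(a_2-a_1)+O(M^{-3}).$$
By Lemma 2.1, the first two terms are
$$\lesssim|\xi_3|1_{|\xi_1|\ge M_*}+M_*^{-2}|\nu\xi_2\xi_3|\lesssim M_*^{-2}\Big(|\xi_3|\xi_1^2+|\xi_3|^{1/2}\sum_j|\sigma_j|^{1/2}\Big).$$
For the symbol $|\xi_3|\xi_1^2$, Lemma 3.1 gives the dyadic constant $|\xi_3/\xi_1|^{1/2}$. This is summable, using Cauchy–Schwarz in the two high frequencies. For the symbol $|\xi_3|^{1/2}|\sigma_j|^{1/2}$, put the $j$th factor in $L^2$, and put the other two in $L^4$ with a quarter of a derivative each, using (2.8). The term $O(M^{-3})$ is also covered by (2.8). This proves (7.11).

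*Step 5. Local control of $G$.* Let $\tilde U=(2-\chi)U$. Then
$$\mathcal LG=-\tfrac12\partial_x\chi_0(V\tilde U)+F,\qquad F=\chi_0\Big(\Psi'U+\Psi E-\tfrac12\Psi\partial_x\big[((1-\chi)U)^2\big]\Big).$$
Since $b_-\le1-b_+$,
$$\|\kappa_nG\|_{Y_1}\lesssim\|\kappa_nG\|_2+\|[\mathcal L,\kappa_n]G\|_2+\|\kappa_n\mathcal LG\|_{X_{-b_+}}.$$
Near $\operatorname{supp}\chi_0$, the symbol $\phi$ agrees with a bump of height $O(KM_*^4)$ adapted to a rectangle with sides $K$ and $KM_*^2$. By (7.9), the first two terms are therefore $O(\rho[V](n)^{1/2})$.

Next, test $\kappa_n\partial_x\chi_0(V\tilde U)$ against $h\in X_{b_+}$, where we may assume $|\xi|\sim K$ on the spectrum of $h$. Let $\mathcal K$ be the spatial kernel of $\partial_x\chi_0$. The result is at most
$$\int|\mathcal K(z)|\,\|\kappa_nV(\cdot-z)\|_2\,\|h\,\tilde U(\cdot-z)\|_{L^2(\operatorname{supp}\Psi\times\mathbb R^2)}\,dz\lesssim K\langle K\rangle^{-1/2}\rho[V](n)^{1/2}\|h\|_{X_{b_+}}.$$
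Here we applied (2.9) on unit time intervals and summed the squares. Thus
$$\|\kappa_nG\|^2_{Y_1}\lesssim\langle K\rangle\rho[V](n)+\|\kappa_nF\|^2_{X_{-b_+}}.\tag{7.12}$$

We now estimate the quadratic part of $F$ in $X_{-b_+}$ on a unit time interval. Let $\zeta_1,\zeta_2$ be the inputs, with $|\xi_1|\ge|\xi_2|$, and let $-\zeta_3$ be the output. Fix a small constant $c'$.

If $|\xi_1|\ge c'M_*$, Lemma 3.1 gives the bound $CK^{1/2}M_*^{-5/2}$. Otherwise $2M^{-3}\le K/4\le|\xi_1|<c'M_*$, so $\chi(\zeta_1)\ne1$ forces $|p_1|\ge M_*^2$. Since $|p_3|\le M_*^2/2$, we get $|\nu\xi_2|\ge M_*^2/2$, and (2.1) gives $|\Omega|\gtrsim KM_*^4$. Put the factor with the largest modulation in $L^2$ and the others in $L^4$. This gives the bound $CK^{1/2}M_*^{-2}$.

Summing squares over the unit intervals and using (7.3), we obtain
$$\|F\|_{X_{-b_+}}^2\lessapprox1+TR^{-2}.\tag{7.13}$$

*Step 6. Summation.* Put $\rho_3=\rho[V]$ and $\mathbf J_3=\mathbf J[V]$. Let $\mathfrak m_3$ be $|\operatorname{div}\mathbf J_3|\,dZ$ plus a point mass $\|\kappa_nF\|_{X_{-b_+}}^2$ at each $n$. By (7.7) and (7.11)–(7.13),
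$$\|\kappa_nG\|_{Y_1}^2\lesssim\langle K\rangle\mathcal M_3(Q_n),\qquad\mathfrak m_3(\mathbb R^3)\lessapprox1+TR^{-2}.$$
Also $\|\rho_j\|_1\lessapprox N^4$ for each $j$. Apply Lemma 2.5 with the least $k$ such that $\delta^k\le N^{-4}$. Then $k\lesssim\log N/\log\log N$, so $C^k\lessapprox1$. By (7.10), the sum in (7.8) is $\lessapprox\langle K\rangle^{1/2}(1+TR^{-2})^{1/2}$. This proves Lemma 7.1. ∎

Fix $0<\alpha<\frac1{10}$, take $\epsilon$ small compared with $\alpha$, and put
$$T(M)=\max\{R^{3-\alpha},\,R^{14-\alpha}N^{-10}\},\qquad R=\min(M,N).$$
This function is nondecreasing. It satisfies $T(2M)\lesssim T(M)\le R^{4-\alpha}$ and $T(N)=N^{4-\alpha}$.

**Lemma 7.2.** *If $\eta$ is small enough, then $A_M(J)\le1$ whenever $M\ge1$ and $|J|\le T(M)$.*

**Proof.** We argue by induction on $T=|J|\le T(N)$. By (2.5) we always have $A_M(J)\lesssim T^{1/2}\eta$. This covers $T=1$, and also all $M$ below any fixed $M_0$. Assume the lemma for lengths less than $T$.

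*Consequences of the induction hypothesis.* By (2.5), every $J'$ with $|J'|\le T$ satisfies
$$A_K(J')^2\lesssim1+|J'|/T(K)\qquad(K\ge1).\tag{7.14}$$

Let $K\le1$. The dual of the second estimate in (2.6), with $\|U^2(t)\|_1\le1$, gives
$$\Big\|\int_t^{t'}W(-t'')\partial_xP_K(U^2)\,dt''\Big\|_2\lesssim K^{7/4}|t-t'|^{3/4},\qquad t,t'\in[0,T_*].$$
Since $C^{3/4}\subset H^{b_-}$ on a unit interval, the corresponding Duhamel term has $Y(J')$ norm $O(K^{7/4}|J'|^{3/4})$.

By (2.4), (4.2), (7.14) and Lemma 3.2, the Duhamel term of $P_KE$ on $J'$ is $O(K^{1/2}N^{-5/2}(N/K)^{C\epsilon})$, both in $Y(J')$ and in $L^\infty L^2$. Subdividing $J$ into intervals of length about $K^{-7/3}$, we obtain
$$A_K(J)^2\lesssim1+TK^{7/3}\qquad(K\le1).\tag{7.15}$$
Alternatively, start Duhamel's formula at time $0$, and cut the term $P_KE$ into $O(N^5/T)$ time intervals. With (7.2) this gives
$$A_K(J)\lesssim N^{-1/2}+K^{7/4}N^{15/4}+K^{1/2}N^{5/2}T^{-1}(N/K)^{C\epsilon}\qquad(K\le1).\tag{7.16}$$

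Finally, for $N^{9/10}\le M\le N^2$ and $N^{-5/2}\le K\lesssim M$, we have
$$B_K^2\lessapprox\langle K\rangle+TR^{-1+\alpha/2}\min(K,K^{-1}).\tag{7.17}$$
For $K\le R^{-3/4}$ this follows from (7.4) and (7.15). For $K\ge R^{1/2}$ it follows from (7.4) and (7.14). In between it follows from Lemma 7.1, because $A_K(J)^2\lesssim1+T\langle K\rangle^{-2}$.

*The induction step.* Let $M\ge M_0$ and $T\le T(M)$. Apply (2.4) to $\mathcal LU_M=-\frac12IP_M\partial_x(u^2)$. By (7.14), $A_{M'}(J)\lesssim1$ for $M'\gtrsim M$. By Lemma 3.2, two inputs of size $M'\gg M$ contribute at most
$$C\sum_{M'}m(M)M^{1/2}(M')^{-5/2+C\epsilon}m(M')^{-2}\lesssim M^{-1+C\epsilon}.$$
Hence
$$A_M(J)\lesssim\eta+M^{-1+C\epsilon}+\Sigma,\qquad\Sigma=M^{-3/2}\sum_{K\lesssim M}K^{-1/2}m(K)^{-1}B_K.$$

Suppose first that $T\le M^{3-\alpha}$. We have $A_K(J)\lesssim1+(T\min(K,1))^{1/2}$ for $K\le N$, and $A_K(J)\lesssim1$ for $K\ge N$. So (7.4) gives
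$$\Sigma\lesssim M^{C\epsilon}\big((TM^{-3})^{1/4}+M^{-1}\big)\lesssim M^{-\alpha/8}.$$

Otherwise $N^{10/11}\le M\le N^2$ and $N^{5/2}\le T\le R^{4-\alpha}$. By (7.17), the terms with $K\ge N^{-5/2}$ contribute
$$\lessapprox N^{5/4}M^{-3/2}+M^{-1/2}+R^{-\alpha/4}\lesssim R^{-\alpha/4}.$$
For $K<N^{-5/2}$, (7.16) gives $A_K(J)\lesssim N^{-1/2}+K^{1/2}N^{5/8}(N/K)^{C\epsilon}$. By (7.4), these terms contribute
$$\lessapprox N^{-1/2}(TM^{-3})^{1/4}+N^{5/8}M^{-3/2}\lesssim N^{-1/4}.$$

In both cases $A_M(J)\le C(\eta+M^{-\alpha/10})$, with $C$ independent of $T$, $M_0$ and $\eta$. Choose $M_0$ large and then $\eta$ small. This closes the induction. ∎

In particular, (7.14), (7.15) and (7.17) hold for all $T\le N^{4-\alpha}$.

**Lemma 7.3.** *If $J=[t_0,t_1]$ has length at most $N^{4-\alpha}$, then*
$$\big|\|U(t_1)\|_2^2-\|U(t_0)\|_2^2\big|\lessapprox N^{-1}.$$

**Proof.** We have $\frac d{dt}\|U\|_2^2=\int u^2\partial_xI^2u$. After symmetrization, the symbol of this form is $\frac i3\sum g(\xi_j)$, where $g(\xi)=\xi(m(\xi)^2-1)$ is odd and uniformly Lipschitz. The symbol vanishes unless $M\gtrsim N$, and it is $O(Km(K)^2)$.

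Suppose that $N^{-5/2}\le K\le N/2$ and $M\le N^2$. Then $g(\xi_3)=0$. Cut the two high factors into $\xi$-intervals of length $K$. Each interval interacts with $O(1)$ others. For an interacting pair located near $\pm\xi^0$, write
$$g(\xi_1)+g(\xi_2)=\big(g(\xi_1)-g(\xi^0)\big)+\big(g(\xi_2)-g(-\xi^0)\big).$$
Each bracket is a multiplier of size $O(K)$ acting on a single factor. By Cauchy–Schwarz, the contribution is $O(K^{1/2}B_KM^{-5/2}m(M)^{-2})$. By (7.17), $K^{1/2}B_K\lessapprox N^{3/2}$. These terms therefore sum to $\lessapprox N^{-1}$.

For the other terms, Lemma 3.2 gives the bound
$$C\ell\,K^{1/2}m(K)A_K(J)\,M^{-1/2}N^{-2}.$$
If $K<N^{-5/2}$ or $K>N/2$, then $A_K(J)\lesssim1$, and the sum is $\lessapprox N^{-2}$. In the remaining case $M>N^2$ and $K^{1/2}A_K(J)\lesssim N^2$, so the sum is $\lessapprox N^{-1}$. ∎

We can now prove the theorem. Since $s>-1$, we may choose $\alpha$ so that
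$$\frac{-5s}{2+s}<5-2\alpha .$$
Let $u$ be a smooth real solution, and let $T_0>0$. The function $u^\lambda=\lambda^4u(\lambda^5t,\lambda x,\lambda^3y)$ also solves the equation. For $\lambda\le1$ it satisfies $\|u^\lambda(0)\|_{H^{s,0}}\le\lambda^{2+s}\|u_0\|_{H^{s,0}}$. Define $\lambda$ by
$$\lambda^{2+s}N^{-s}(1+\|u_0\|_{H^{s,0}})=c_1\eta,$$
where $c_1$ is a small constant. Then $\|Iu^\lambda(0)\|_2\le2c_1\eta$ and $\|u^\lambda(0)\|_{H^{s,0}}\le N^{-1/2}$.

Suppose that (7.2) holds for $u^\lambda$ up to an integer time $T_*\le N^{5-2\alpha}$. Applying Lemma 7.3 on $O(N^{1-\alpha})$ intervals gives, for $N$ large,
$$\|Iu^\lambda(T_*)\|_2^2\le4c_1^2\eta^2+CN^{-\alpha+C\epsilon}\le9c_1^2\eta^2 .$$
The local theory for (7.1) then extends (7.2) to $T_*+1$. By induction, (7.2) holds up to time $N^{5-2\alpha}$.

On the other hand,
$$T_0\lambda^{-5}=C(T_0,\|u_0\|_{H^{s,0}})\,N^{-5s/(2+s)}\le N^{5-2\alpha}$$
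for $N$ large. Undoing the scaling, we bound $\sup_{[0,T_0]}\|u(t)\|_{H^{s,0}}$ in terms of $T_0$ and $\|u_0\|_{H^{s,0}}$ alone.

By Theorem 1.1 and density, this bound extends to all real data in $H^{s,0}$. Given $s_1>-1$, choose $s\in(-1,-\frac12)$ with $s\le s_1$, and apply persistence of regularity. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$. This proves Theorem 1.3. ∎

## References

[1] I. Bejenaru, T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schrödinger equation, J. Funct. Anal. 233 (2006), 228–259.

[2] J. Bourgain, On the Cauchy problem for the Kadomtsev–Petviashvili equation, Geom. Funct. Anal. 3 (1993), 315–341.

[3] M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409–425.

[4] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003), 705–749.

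[5] G. De Philippis, A. Pigati, Michael–Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds, arXiv:2601.10647.

[6] B. Dodson, Global well-posedness and scattering for nonlinear Schrödinger equations with algebraic nonlinearity when $d=2,3$, $u_0$ radial, arXiv:1405.0218.

[7] B. Guo, Z. Huo, S. Fang, Low regularity for the fifth order Kadomtsev–Petviashvili-I type equation, J. Differential Equations 263 (2017), 5696–5726.

[8] L. Guth, A short proof of the multilinear Kakeya inequality, Math. Proc. Cambridge Philos. Soc. 158 (2015), 147–153.

[9] M. Hadac, Well-posedness for the Kadomtsev–Petviashvili II equation and generalisations, Trans. Amer. Math. Soc. 360 (2008), 6555–6572.

[10] M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 917–941.

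[11] M. Ifrim, D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, Forum Math. Pi 11 (2023).

[12] A. D. Ionescu, C. E. Kenig, D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265–304.

[13] P. Isaza, J. López, J. Mejía, Cauchy problem for the fifth order Kadomtsev–Petviashvili (KPII) equation, Commun. Pure Appl. Anal. 5 (2006), 887–905.

[14] S. Kinoshita, A. Sanwal, R. Schippa, Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations, arXiv:2408.16348.

[15] S. Kinoshita, R. Schippa, Loomis–Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov–Kuznetsov equation, J. Funct. Anal. 280 (2021); arXiv:2003.02694.

[16] J. Li, J. Xiao, Well-posedness of the fifth order Kadomtsev–Petviashvili I equation in anisotropic Sobolev spaces with nonnegative indices, J. Math. Pures Appl. 90 (2008), 338–352.

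[17] Y. Li, W. Yan, Y. Zhang, Global well-posedness of the Cauchy problem for a fifth-order KP-I equation in anisotropic Sobolev spaces, arXiv:1712.09334.

[18] L. Molinet, J.-C. Saut, N. Tzvetkov, Well-posedness and ill-posedness results for the Kadomtsev–Petviashvili-I equation, Duke Math. J. 115 (2002), 353–384.

[19] A. Sanwal, R. Schippa, Low regularity well-posedness for KP-I equations: the dispersion-generalized case, Nonlinearity 36 (2023), 4342–4383.

[20] J.-C. Saut, N. Tzvetkov, The Cauchy problem for the fifth order KP equations, J. Math. Pures Appl. 79 (2000), 307–338.
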